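\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Ann}{\mathrm{Ann}}

\begin{document}
\title{Ideals of jets of functions vanishing on a tame set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $E\subset\R^n$ containing the origin, let $I^m(E)$ be the ideal of $m$-jets at the origin of the $C^m$ functions that vanish on $E$. We determine which ideals come in this way from semi-algebraic sets. For all $m$ and $n$ we construct one semi-algebraic family of sets that realizes $I^m(E)$ for every $E$ definable in any o-minimal structure. Thus Zobin's conjecture holds for all such sets, with a bound on complexity that depends only on $m$ and $n$. It follows that the ideals of semi-algebraic sets form a semi-algebraic, decidable class, which answers a question of Fefferman and Shaviv. The key step is that $I^m(E)$ can be read off from the intersections of $E$ with small spheres, one sphere at a time. We also show that o-minimality is the exact limit of the result, and we find the pairs $(m,n)$ for which no hypothesis on $E$ is needed.
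\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cP_0^m(\R^n)$ be the ring of $m$-jets at the origin of those $C^m$ functions on $\R^n$ that are zero there, and let $J_0F$ denote the jet of $F$. A set $E\subset\R^n$ with $0\in E$ determines the ideal
$$I^m(E):=\{J_0F: F\in C^m(\R^n),\ F|_E=0\}.$$
We call a set \emph{tame} if it is definable in some o-minimal expansion of the real field. We call an ideal \emph{tame} if it equals $I^m(E)$ for a tame $E$. Semi-algebraic sets are tame, and so are germs of real analytic and subanalytic sets, and sets defined by means of the exponential function. The purpose of this paper is to describe all tame ideals.

\subsection*{The results in brief}
N.~Zobin conjectured that every $I^m(E)$ is the ideal of a semi-algebraic set; see \cite[Problem 5]{F2} and \cite{FS1}. Fefferman and Shaviv proved this when $m=1$, $n=1$ or $m+n\le5$, by listing the possible ideals \cite{FS2}. At the end of \cite{FS1} they ask whether the ideals of semi-algebraic sets form a semi-algebraic class. A priori this class is only a countable union of semi-algebraic classes, one for each bound on the number and degrees of the defining polynomials.

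Our main result is Theorem \ref{main}. For all $m$ and $n$ it gives a single semi-algebraic family $(V_a)$ of compact subsets of $\R^n$ such that \emph{the tame ideals are exactly the ideals $I^m(V_a)$}. So Zobin's conjecture is true for every tame set, and the semi-algebraic model has complexity bounded in terms of $m$ and $n$ alone. In particular, the question of Fefferman and Shaviv has a positive answer, and one can decide whether a given ideal comes from a semi-algebraic set (Corollary \ref{decide}). In general the model cannot be obtained from $E$ by a change of coordinates. For instance, the arc $y=x^{\sqrt2}$ is not $C^2$-equivalent to a semi-algebraic germ.

\subsection*{A Nullstellensatz for tame sets}
Theorem \ref{main} also characterizes the tame ideals, by recursion on $n$. Take a bounded number of points on the unit sphere, and attach to each a tame ideal in the $n-1$ variables of the sphere. Such a configuration $\sigma$ defines an explicit seminorm $\|\cdot\|_\sigma$ on polynomials. An ideal $I$ is tame if and only if there are radii $r_j\to0$ and configurations $\sigma_j$ such that $r_j^{-m}\|P(r_j\,\cdot)\|_{\sigma_j}$ tends to zero for $P\in I$ and has a positive lower limit for $P\notin I$.

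\subsection*{The scope of Zobin's conjecture}
The hypothesis of o-minimality is sharp. An expansion of the real field by closed sets satisfies Zobin's conjecture for all its definable sets if and only if it is o-minimal (Theorem \ref{dichotomy}). As a further application we show that, outside the range treated in \cite{FS2}, the only ring in which every $I^m(E)$ is tame is $\cP_0^2(\R^4)$ (Theorem \ref{range}).

\subsection*{Earlier work on extension problems}
The annihilator of $I^m(E)$ is the Zariski paratangent space of Bierstone, Milman and Paw\l ucki \cite{BMP}. Fefferman's solution of Whitney's extension problem \cite{F1} computes it from $E$, and is our main analytic tool. Fefferman and Luli \cite{FL}, in the plane, and Bierstone and Campesato \cite{BC}, on curves, exploit the fact that Whitney's conditions along semi-algebraic arcs need only be checked inside transversal slices. Theorem \ref{slicing} carries this principle to tame sets of any dimension. Its proof also uses Shepard's interpolation weights \cite{S}, and the device of differentiating along a definable choice of maximum points, as in \cite[Section 4]{PW}.

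\subsection*{Intuition on slices}
A jet $P$ lies in $I^m(E)$ when its trace on $E$ is small, after rescaling, on each small annulus. Theorem \ref{slicing} says that for tame $E$ the annuli may be replaced by spheres. The reason is that a bounded definable function satisfies $r\,\partial_rg\to0$, so radial derivatives impose no further conditions. This lowers the dimension by one.

\begin{example}
If $E$ is a tame arc $\gamma(r)$ with $|\gamma(r)|=r$, then each slice is a point, and the theorem gives $I^m(E)=\{P:P(\gamma(r))=o(r^m)\}$.
\end{example}

\begin{example}
Let $m=1$ and $E=\{z=x|y|\}\subset\R^3$. On the rescaled slice of radius $r$, the function $z$ has Lipschitz constant $O(r)$, so its trace on every finite subset is small. However, the slice has corners, and at a corner every $C^1$ function equal to $z$ on the slice has a gradient of length at least one. Hence $z\notin I^1(E)$. This is why the points of a configuration must carry ideals.
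\end{example}

By Fefferman's theorem, boundedly many points of a slice, with their ideals, control its trace norm on polynomials. By induction we may replace the slice by small semi-algebraic germs placed at these points. A uniform curve selection lemma then lets the data vary semi-algebraically with the radius.

\section{Trace norms and definable families}

\subsection{Notation}
We fix $m\ge1$. We write $\cP$ for the polynomials of degree at most $m$ on the Euclidean space at hand, $\cP_0$ for those vanishing at $0$, and $|P|$ for the Euclidean norm of the coefficients of $P$. The space $\R^0$ is a point. The Taylor polynomial of $F$ at $x$ is $J_xF\in\cP$, and
$$\|F\|_{C^m}:=\max_{|\alpha|\le m}\sup|\partial^\alpha F|,\qquad F^{[r]}(x):=r^{-m}F(rx),\qquad I_x(E):=\{J_xF:F\in C^m,\ F|_E=0\}.$$
The ideal $I_x(E)$ depends only on the closure of $E$ near $x$, so we take $E$ closed. Subscripts, as in $X_s$ and $f_s$, denote fibers of sets and functions. We use the chart $\psi(\eta):=(1,\eta)/\sqrt{1+|\eta|^2}$ of the unit sphere about $e_1$.

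\subsection{Trace norms}\label{obs}
For $K\subset\R^n$ compact and $f$ of class $C^m$ near $K$, put
$$\|f\|_K:=\inf\{\|G\|_{C^m}:G\in C^m(\R^n),\ G=f\text{ on }K\}.$$
The following observations are elementary. In them $K$ ranges over the compact subsets of a fixed compact set $K_0$, and the constants do not depend on $K$.
\begin{enumerate}[label=(\roman*)]
\item If $h$ is $C^m$ near $K_0$, then $\|hf\|_K\le C_h\|f\|_K$. If $f_j\to0$ in $C^m$ near $K_0$, then $\|f_j\|_K\to0$ uniformly in $K$.
\item If finitely many open sets $O_i$ cover $K_0$, then $\|f\|_K\le C\sum_i\|f\|_{K\cap\overline{O_i}}$.
\item If $\phi$ is a fixed $C^m$ embedding of a neighborhood of $K_0$ into a Euclidean space, then $\|f\|_{\phi(K)}$ and $\|f\circ\phi\|_K$ are comparable, and $I_{\phi(x)}(\phi(K))=\{P:J_x(P\circ\phi)\in I_x(K)\}$.
\item If $P\in I^m(E)$, then $\|P^{[r]}\|_{K_0\cap r^{-1}E}\to0$ as $r\to0$. Indeed, if $F|_E=0$ and $J_0F=P$, then $(P-F)^{[r]}\to0$ in $C^m_{\rm loc}$.
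\item Suppose $E_1,\dots,E_l$ contain $0$ and lie in closed cones, any two of which meet only at $0$. Then $I^m(\bigcup E_i)=\bigcap I^m(E_i)$. Indeed, if $F_i|_{E_i}=0$ and $J_0F_i=P$, use $P-\sum\chi_i\cdot(P-F_i)$, with cutoffs $\chi_i$ homogeneous of degree zero.
\end{enumerate}

We need a converse to (iv), with $k\ge0$ parameters. In $\R^k\times\R^d$ set
$$\Ann:=\{(\xi,y):|\xi|\le1,\ \tfrac12\le|y|\le2\},\qquad \Theta_{s,\rho}(\xi,y):=(s+\rho\xi,\rho y).$$

\begin{lemma}[gluing]\label{glue}
Let $U\subset\R^k$ be open, let $X\subset U\times\R^d$ be relatively closed, and let $P\in C^m(U\times\R^d)$ vanish on $U\times\{0\}$. Suppose that
$$\rho^{-m}\|P\circ\Theta_{s,\rho}\|_{\Ann\cap\Theta_{s,\rho}^{-1}X}\to0\quad\text{as }\rho\to0,$$
locally uniformly in $s\in U$. Then $J_{(s,0)}P\in I_{(s,0)}(X)$ for all $s\in U$.
\end{lemma}

\begin{proof}
Take a Whitney partition of unity $\{\theta_\nu\}$ on $\{y\ne0\}$. Its supports have bounded overlap and lie in sets $\Theta_{s_\nu,\rho_\nu}(\Ann)$, and $|\partial^\alpha\theta_\nu|\le C\rho_\nu^{-|\alpha|}$. Near a given point $(s,0)$, the hypothesis provides functions $G_\nu$, equal to $P$ on $X\cap\operatorname{supp}\theta_\nu$, with $\partial^\alpha G_\nu=o(\rho_\nu^{m-|\alpha|})$ for $|\alpha|\le m$. Then $G=\sum\theta_\nu G_\nu$ satisfies $\partial^\alpha G=o(|y|^{m-|\alpha|})$ uniformly. So $G$ extends to a $C^m$ function with zero jets on $\{y=0\}$, and $P-G$ vanishes on $X$ near $(s,0)$.
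\end{proof}

\subsection{Configurations and Fefferman's theorem}
A \emph{Whitney field} on a finite set $S\subset\R^n$ is a family $\vec P=(P_x)_{x\in S}$ in $\cP$. We give it the Euclidean norm defined by
$$\|\vec P\|^2:=\sum_{x}\sum_{|\alpha|\le m}|\partial^\alpha P_x(x)|^2+\sum_{x\ne y}\sum_{|\alpha|\le m}\frac{|\partial^\alpha(P_x-P_y)(x)|^2}{|x-y|^{2(m-|\alpha|)}}.$$

\begin{definition}[configurations]
A \emph{configuration} $\sigma$ is a finite set $S$, possibly empty, with a linear subspace $H_x\subset\cP$ for each $x\in S$. We put
$$\|f\|_\sigma:=\min\{\|\vec P\|:P_x\in J_xf+H_x\text{ for all }x\in S\}.$$
For $S\subset K$, we write $K|S$ for the configuration with $H_x=I_x(K)$.
\end{definition}

Note that $P\mapsto\|P\|_\sigma^2$ is a quadratic form on $\cP$, and that $\|f\|_{K|S}$ increases with $S$. By Taylor's theorem,
\begin{equation}\label{taylor}
\|f\|_{K|S}\le C\|f\|_K,\quad\text{with }C=C(m,n,\#S).
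\end{equation}

\begin{theorem}[Fefferman \cite{F1}; see also {\cite[Section 4.1]{FS1}}]\label{feff}
There are $k^\#$ and $C$, depending only on $m$ and $n$, such that for $K\subset\R^n$ compact and $f$ of class $C^m$ near $K$,
$$\|f\|_K\le C\|f\|_K^*,\qquad\text{where}\quad\|f\|_K^*:=\sup\{\|f\|_{K|S}:S\subset K,\ \#S\le k^\#\}.$$
Moreover, the family $(I_x(K))_{x\in K}$ is obtained from $(\{P:P(x)=0\})_{x\in K}$ by a number of Glaeser refinements that depends only on $m$ and $n$.
\end{theorem}

All we need to know about a Glaeser refinement is that it is given by a first order formula over the real field. Hence, when $K$ and $f$ vary in definable families, $I_x(K)$ and $\|f\|_K^*$ depend definably on all the data. By \eqref{taylor}, the norms $\|f\|_K^*$ and $\|f\|_K$ are comparable.

\subsection{Definable functions on strips}
Here and in Section \ref{secslices} we fix an o-minimal structure, and definable means definable with parameters. We freely use monotonicity, $C^m$ cell decomposition, dimension and definable choice \cite{vdD}.

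A \emph{strip} is a set $U\times(0,r_0)$, with coordinates $(s,r)$, where $U$ is an open ball in $\R^k$ and $k\ge0$. We say that $g\to0$ \emph{on the strip} if $g(s,r)\to0$ as $r\to0$, uniformly in $s\in U$.

\begin{lemma}\label{strip}
Let $g$ be a definable function on a strip $\Sigma$.
\begin{enumerate}[label=(\alph*)]
\item If finitely many definable sets cover $\Sigma$, then one of them contains a substrip. In particular, $g$ is $C^m$ on a substrip, and every nowhere dense definable set misses a substrip.
\item There is a substrip on which either $g\to0$, or $|g|>c$ for a constant $c>0$.
\item If $g$ is bounded, then $r\nabla g\to0$ on a substrip.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a cell decomposition compatible with $\Sigma$ and the given sets. Over an open cell in $U$, the lowest cell of $\Sigma$ is $\{0<r<h(s)\}$, with $h$ positive and continuous. It contains a strip.

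(b) Suppose the second alternative fails on every substrip. Let $Z_c$ be the set of $s\in U$ such that $(s,0)$ lies in the closure of $\{|g|>c\}$. By (a), every ball in $U$ contains a ball that misses $Z_c$. The set $\bigcup_{c>0}Z_c=\bigcup_jZ_{1/j}$ is definable, and it has empty interior by Baire's theorem. So it misses a closed ball. By compactness, $g\to0$ uniformly over that ball.

(c) Let $\partial$ be one of the partial derivatives. If $r\partial g$ does not tend to zero on any substrip, then by (a) and (b) we have $\pm\partial g>c/r$, with a fixed sign, on a strip where $g$ is $C^1$. Integrating in the corresponding variable shows that $g$ is unbounded. Apply this to each partial derivative in turn.
\end{proof}

\section{Computing the ideal of a tame set from its slices}\label{secslices}

For a closed set $E\subset\R^n$ and $r>0$, the \emph{slice} of radius $r$ is
$$E(r):=\{\omega\in S^{n-1}:r\omega\in E\}.$$
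We argue by induction on the dimension, and the radii used at earlier stages become parameters. We therefore prove the following two statements for every $d\ge0$, with an arbitrary number $k\ge0$ of parameters.

\medskip\noindent
$(\mathrm A_d)$ \emph{Let $U\subset\R^k$ be open and definable, let $X\subset U\times\R^d$ be definable and relatively closed, and let $s\mapsto P_s\in\cP_0^m(\R^d)$ be definable. Suppose that $\|P_s^{[r]}\|_{X_s(r)}\to0$ as $r\to0$, for each $s\in U$. Then, for $s$ outside a closed nowhere dense definable set, the function $P(s,y):=P_s(y)$ is $C^m$ and $J_{(s,0)}P\in I_{(s,0)}(X)$.}

\medskip\noindent
$(\mathrm B_d)$ \emph{Let $\Sigma$ be a strip, let $B\subset\R^d$ be the closed unit ball, and let $Y\subset\Sigma\times B$ be definable and relatively closed. Let $f(s,r,\eta)$ be a definable function on $\Sigma\times\R^d$ such that $\partial_\eta^\alpha f$ is $C^m$ for every $\alpha$. Put}
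$$\Omega:=\{|\xi|\le1\}\times[\tfrac14,2]\times B,\qquad T_{s,\rho}(\xi,\tau,\eta):=(s+\rho\xi,\rho\tau,\eta).$$
\emph{If $\|f_{s,r}\|_{Y_{s,r}}\to0$ as $r\to0$ for each $s$, then $\|f\circ T_{s,\rho}\|_{\Omega\cap T_{s,\rho}^{-1}Y}\to0$ on a substrip.}

\medskip
In both statements the hypothesis concerns single fibers, while the conclusion involves derivatives in all the variables. Statement $(\mathrm A_0)$ is trivial, since then $P=0$.

\begin{lemma}\label{AB}
$(\mathrm A_d)$ implies $(\mathrm B_d)$.
\end{lemma}

\begin{proof}
We pass to substrips finitely many times. First we restrict $(s,\rho)$ to a substrip on which $T_{s,\rho}\Omega\subset\Sigma\times B$, so that $K_{s,\rho}:=\Omega\cap T_{s,\rho}^{-1}Y$ is compact. Suppose the conclusion fails. By Theorem \ref{feff} and Lemma \ref{strip}(b), there are a substrip $\Sigma_1$, a constant $c>0$, and definably chosen sets $S(s,\rho)\subset K_{s,\rho}$ of at most $k^\#$ points, such that
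\begin{equation}\label{witness}
\|f\circ T_{s,\rho}\|_{K_{s,\rho}|S(s,\rho)}>c\qquad\text{for all }(s,\rho)\in\Sigma_1.
\end{equation}

\emph{Step 1: the points in \eqref{witness} lie on finitely many graphs.}
Let $\Gamma\subset Y$ be the union of the sets $T_{s,\rho}S(s,\rho)$ over $(s,\rho)\in\Sigma_1$. This set stays fixed from now on. It is definable, of dimension at most $k+1$. In a cell decomposition, the cells of $\Gamma$ over an open cell of $\R^{k+1}$ are therefore graphs. So over a substrip, $\Gamma$ is the disjoint union of the graphs of definable $C^m$ maps $\eta_1(s,r),\dots,\eta_l(s,r)$. Here $l\ge1$, because the sets $S(s,\rho)$ are nonempty. Constants may now depend on $l$.

Let $M(s,r):=\|f_{s,r}\|_{Y_{s,r}|\Gamma_{s,r}}$, and let $(P_j(s,r;\cdot))_{j\le l}$ be the Whitney field on $\Gamma_{s,r}$ that attains this minimum. By \eqref{taylor} and Lemma \ref{strip}, we may assume that $M\to0$ on the strip and that the coefficients of the $P_j$ are $C^m$. Define
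$$G(s,r,\eta):=\sum_j\theta_jP_j(s,r;\eta),\qquad\theta_j:=\frac{\prod_{i\ne j}|\eta-\eta_i|^{2m}}{\sum_{j'}\prod_{i\ne j'}|\eta-\eta_i|^{2m}}.$$
The denominator never vanishes, so $G$ is definable and is $C^m$ in all the variables.

\emph{Step 2: the jets of $G$ on $\Gamma$.} We claim that over a substrip
\begin{equation}\label{jets}
J_xG\in J_xf+I_x(Y)\qquad\text{for all }x\in\Gamma,
\end{equation}
where the jets are taken in all the variables. Let $f_j(s,r;\cdot)$ be the Taylor polynomial of $f_{s,r}$ at $\eta_j(s,r)$. By the choice of $P_j$, the polynomial $y\mapsto(P_j-f_j)(s,r;\eta_j+y)$ lies in $I^m(Y_{s,r}-\eta_j)$. By Observation (iv), $(\mathrm A_d)$ applies to these polynomials and sets, with parameters $(s,r)$. We pass to a substrip that misses the exceptional sets, and undo the $C^m$ change of variables $y=\eta-\eta_j(s,r)$. This gives $J_x(P_j-f_j)\in I_x(Y)$ for $x$ on the graph of $\eta_j$. The functions $G-P_j$ and $f-f_j$ are $C^m$ and are locally $O(|\eta-\eta_j|^{m+1})$, so their jets vanish on that graph. This proves \eqref{jets}.

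\emph{Step 3: derivatives along the fibers.} Let $\eta\in B$, and let $\eta_i$ be the nearest of the points $\eta_j$, at distance $\delta>0$. Write $\theta_j=w_j/\sum w_{j'}$ with $w_j=|\eta-\eta_j|^{-2m}$. Since $|\partial_\eta^\gamma w_j|\le C\delta^{-|\gamma|}w_j$, we have
$$|\partial_\eta^\gamma\theta_j|\le C\delta^{-|\gamma|}\theta_j\le C\delta^{-|\gamma|}\big(\delta/|\eta-\eta_j|\big)^{2m}.$$
Since $|\eta_i-\eta_j|\le2|\eta-\eta_j|$, we also have $|\partial_\eta^\gamma(P_j-P_i)|\le CM|\eta-\eta_j|^{m-|\gamma|}$ at $\eta$. Leibniz's rule, applied to $G-P_i=\sum\theta_j(P_j-P_i)$, gives $|\partial_\eta^\alpha(G-P_i)|\le CM\delta^{m-|\alpha|}$ for $|\alpha|\le m$. At $\eta=\eta_i$ these derivatives vanish. Hence $|\partial_\eta^\alpha G|\le CM$ on $B$.

\emph{Step 4: all derivatives.} We claim that on a substrip, uniformly in $\eta\in B$,
\begin{equation}\label{allder}
r^{|\beta|}\partial_{s,r}^\beta\partial_\eta^\alpha G\to0\qquad\text{for }|\alpha|+|\beta|\le m.
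\end{equation}
We use induction on $|\beta|$, starting from Step 3. Let $H=r^{|\beta|}\partial_{s,r}^\beta\partial_\eta^\alpha G$ with $|\alpha|+|\beta|<m$. By induction, $H$ and $\nabla_\eta H$ tend to zero uniformly. It suffices to show the same for $r\partial H$, where $\partial$ is a partial derivative in $(s,r)$.

Choose definably a point $\zeta(s,r)\in B$ at which $|\partial H(s,r,\cdot)|$ is largest, and put $h(s,r):=H(s,r,\zeta(s,r))$. On a substrip $\zeta$ is $C^1$, and
$$r(\partial H)(s,r,\zeta)=r\partial h-(r\partial\zeta)\cdot(\nabla_\eta H)(s,r,\zeta).$$
Both $h$ and $\zeta$ are bounded for small $r$. By Lemma \ref{strip}(c), the right side tends to zero on a substrip. This proves \eqref{allder}.

Finally, let $s$ be the center of the base of the last strip. For small $\rho$, the set $T_{s,\rho}\Omega$ lies over that strip. By \eqref{allder}, the derivatives of $G\circ T_{s,\rho}$ of order at most $m$ tend to zero uniformly on the convex set $\Omega$. By Taylor's theorem, its jets on $S(s,\rho)$ form a Whitney field whose norm tends to zero. By \eqref{jets}, this field competes in the minimum that defines the left side of \eqref{witness}. This is a contradiction.
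\end{proof}

\begin{lemma}\label{BA}
$(\mathrm B_d)$ implies $(\mathrm A_{d+1})$.
\end{lemma}

\begin{proof}
The set of $s$ near which the conclusion holds is open and definable. So it suffices to show that it meets every ball in $U$ on which $s\mapsto P_s$ is $C^m$. Let $\Sigma$ be a strip over such a ball. Cover $S^d$ by the images of the interior of $B$ under finitely many charts $g\psi$, with $g\in O(d+1)$. For each chart put
$$f(s,r,\eta):=r^{-m}P_s(rg\psi(\eta)),\qquad Y:=\{(s,r,\eta)\in\Sigma\times B:(s,rg\psi(\eta))\in X\}.$$
By Observation (iii), the hypothesis of $(\mathrm B_d)$ holds. Treating the charts in turn, we get its conclusion for all of them on one substrip.

The fixed diffeomorphism $\Psi(\xi,\tau,\eta):=(\xi,\tau g\psi(\eta))$ carries $\Omega\cap T_{s,\rho}^{-1}Y$ onto $\Psi(\Omega)\cap\Theta_{s,\rho}^{-1}X$, and
$$\rho^{-m}P\circ\Theta_{s,\rho}\circ\Psi=\tau^m\,f\circ T_{s,\rho}.$$
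By Observations (i)--(iii), the hypothesis of Lemma \ref{glue} holds over the base of the substrip. That lemma completes the proof.
\end{proof}

\begin{theorem}[slicing]\label{slicing}
Let $E\subset\R^n$ be a closed tame set containing the origin, and let $P\in\cP_0$. Then
$$P\in I^m(E)\iff\lim_{r\to0}\|P^{[r]}\|_{E(r)}=0\iff\liminf_{r\to0}\|P^{[r]}\|_{E(r)}=0.$$
\end{theorem}

\begin{proof}
By Lemmas \ref{AB} and \ref{BA}, statements $(\mathrm A_d)$ and $(\mathrm B_d)$ hold for all $d$. The first equivalence is Observation (iv) together with $(\mathrm A_n)$ for $k=0$. The second holds because the definable function $r\mapsto\|P^{[r]}\|^*_{E(r)}$ has a limit in $[0,\infty]$.
\end{proof}

\begin{corollary}[flat slices]\label{flat}
Suppose in addition that $E\subset\{(t,y)\in\R\times\R^{n-1}:|y|\le t\}$, and put $K_t:=\{\eta:(t,t\eta)\in E\}$ for $t>0$. Then Theorem \ref{slicing} holds with $\|P^{[t]}(1,\cdot)\|_{K_t}$ in place of $\|P^{[r]}\|_{E(r)}$. In particular, if $K_t$ has at most one point for all small $t$, then $P\in I^m(E)$ if and only if $P=o(t^m)$ on $E$.
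\end{corollary}

\begin{proof}
Repeat the last two proofs with $k=0$ and the single chart $\eta\mapsto(1,\eta)$. This is possible because $\Ann\cap\rho^{-1}E\subset\Psi(\Omega)$.
\end{proof}

\section{The classification of tame ideals}

Let $n\ge1$, and put $D:=\dim\cP^m(\R^n)$ and $N:=Dk^\#$. In zero variables the only tame ideal is $\{0\}$.

\begin{definition}[admissible configurations]
A configuration $(S,(H_\omega))$ in $\R^n$ is \emph{admissible} if $S\subset S^{n-1}$, $\#S\le N$, and for each $\omega\in S$ we have
$$H_\omega=\{P:J_0(P\circ g\psi)\in I'\}$$
for some $g\in O(n)$ with $ge_1=\omega$ and some tame ideal $I'$ in $\cP_0^m(\R^{n-1})$.
\end{definition}

\begin{lemma}\label{select}
For every compact tame $K\subset S^{n-1}$ there is an admissible configuration $\sigma$ such that $C^{-1}\|P\|_K\le\|P\|_\sigma\le C\|P\|_K$ for all $P\in\cP$. Here $C$ depends only on $m$ and $n$.
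\end{lemma}

\begin{proof}
Let $\Xi$ be the set of linear functionals on $\cP$ that are dominated by some seminorm $\|\cdot\|_{K|S}$ with $\#S\le k^\#$. This set is bounded, and $\|P\|_K^*=\sup_{\lambda\in\Xi}|\lambda(P)|$. Among the bases of its span that are drawn from $\Xi$, choose one, $\lambda_1,\dots,\lambda_l$, whose determinant is in absolute value at least half the supremum. By Cramer's rule, each element of $\Xi$ has coefficients at most $2$ in absolute value in this basis.

Let $S$ be the union of $l$ sets whose seminorms dominate the $\lambda_i$. Then $\#S\le N$ and $\|P\|_K^*\le2D\|P\|_{K|S}$. By Theorem \ref{feff} and \eqref{taylor}, the inequalities hold for $\sigma=K|S$. This configuration is admissible by Observation (iii), applied to the tame sets $(g\psi)^{-1}(K)$.
\end{proof}

Ordinary curve selection preserves finitely many conditions. We need a version that preserves the vanishing and the non-vanishing of the limits of all linear functionals at once.

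\begin{lemma}[uniform curve selection]\label{curve}
Let $Z$ be a nonempty semi-algebraic set, and let $q:(0,1)\times Z\to\R^M$ be semi-algebraic. There is a semi-algebraic family of maps $z_a:(0,1)\to Z$, $a\in\mathcal A$, with the following property. For every sequence $(r_j,z_j)$ with $r_j\to0$, there are a subsequence and a parameter $a$ such that, for every linear functional $\lambda$ on $\R^M$,
$$\lambda(q(r_j,z_j))\to0\text{ along the subsequence}\iff\lambda(q(r,z_a(r)))\to0\text{ as }r\to0.$$
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of tuples $a=(l,\lambda_1,\dots,\lambda_M)$, where $0\le l\le M$ is an integer and the $\lambda_i$ form a basis of $(\R^M)^*$. For $v\in\R^M$ put
$$e_a(v):=\sum_{i\le l}\max(0,1-|\lambda_i(v)|)+\sum_{i<l}\frac{|\lambda_{i+1}(v)|}{\max(1,|\lambda_i(v)|)}+\sum_{i>l}|\lambda_i(v)|.$$
Suppose that $e_a\to0$ along a sequence or an arc. Then $|\lambda_1|,\dots,|\lambda_l|$ are eventually bounded below, each is negligible compared with the preceding one, and the remaining $\lambda_i$ tend to zero. So the functionals that tend to zero are exactly those in the span of $\lambda_{l+1},\dots,\lambda_M$.

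Choose $z_a(r)$, semi-algebraically in $(a,r)$, so that
$$e_a(q(r,z_a(r)))\le r+\inf_{z\in Z}e_a(q(r,z)).$$
Put $v_j=q(r_j,z_j)$. It suffices to find $a$ with $e_a(v_j)\to0$ along a subsequence. Indeed, the infimum above is then a semi-algebraic function of $r$ that tends to zero along a sequence, and hence as $r\to0$.

Start with any basis, and at stage $i=1,2,\dots$ consider $\lambda_i,\dots,\lambda_M$. If these all tend to zero along $v_j$, or if none is left, stop with $l=i-1$. Otherwise pass to a subsequence and reorder them, so that $|\lambda_i(v_j)|$ is the largest for all $j$ and is bounded below, and so that the ratios $\lambda_{i'}(v_j)/\lambda_i(v_j)$ converge for $i'>i$. Subtract multiples of $\lambda_i$ from the $\lambda_{i'}$ to make these limits zero. Then rescale $\lambda_i$ so that $|\lambda_i(v_j)|\ge1$. Later stages preserve these properties, so at the end $e_a(v_j)\to0$.
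\end{proof}

\begin{theorem}\label{main}
For all $m,n\ge1$ there is a semi-algebraic family $(V_a)_{a\in\mathcal A}$ of compact subsets of $\R^n$, all containing the origin, such that the following are equivalent for an ideal $I$ in $\cP_0^m(\R^n)$.
\begin{enumerate}[label=(\alph*)]
\item $I=I^m(E)$ for a set $E$ definable in some o-minimal structure.
\item There are radii $r_j\to0$ and admissible configurations $\sigma_j$ such that
$$\lim_j\|P^{[r_j]}\|_{\sigma_j}=0\ \text{ for }P\in I,\qquad\liminf_j\|P^{[r_j]}\|_{\sigma_j}>0\ \text{ for }P\in\cP_0\setminus I.$$
\item $I=I^m(V_a)$ for some $a\in\mathcal A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). To see that (a) implies (b), take any $r_j\to0$, apply Lemma \ref{select} to the slices $E(r_j)$, and use Theorem \ref{slicing}. We now construct, by induction on $n$, a family for which (b) implies (c). Let $(V'_b)$ be the family in dimension $n-1$. For $n=1$ it consists of the single set $\R^0$.

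Let $Z$ be the semi-algebraic set of tuples $z=(g_i,b_i)_{i=1}^p$, where $0\le p\le N$, $g_i\in O(n)$, the points $\omega_i:=g_ie_1$ are distinct, and the $b_i$ are parameters of that family. The maps $g_i$ and the ideals $I^m(V'_{b_i})$ define an admissible configuration $\sigma(z)$. By the induction hypothesis, every admissible configuration has this form. For $\delta>0$ put
$$K(z,\delta):=\bigcup_ig_i\psi\big(V'_{b_i}\cap\{|\eta|\le\delta\}\big)\subset S^{n-1}.$$
We claim that there is an integer $C_0=C_0(m,n)$ such that, for every $z$, every $\epsilon>0$ and all sufficiently small $\delta$,
\begin{equation}\label{model}
C_0^{-1}\|P\|_{\sigma(z)}\le\|P\|^*_{K(z,\delta)}\le C_0\|P\|_{\sigma(z)}+\epsilon|P|\qquad\text{for all }P\in\cP.
\end{equation}

For small $\delta$ the pieces of $K(z,\delta)$ are disjoint, so $K(z,\delta)|\{\omega_1,\dots,\omega_p\}=\sigma(z)$. The first inequality then follows from \eqref{taylor} and Theorem \ref{feff}.

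For the second, fix $P$. Whitney's extension theorem \cite{W1} gives $G$ with $\|G\|_{C^m}\le C\|P\|_{\sigma(z)}$ and $J_{\omega_i}(G-P)\in H_{\omega_i}$. Choose $F_i\in C^m(\R^n)$ that vanishes on $g_i\psi(V'_{b_i})$ and has the jet $J_{\omega_i}(G-P)$ at $\omega_i$. Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. For small $\delta$, the function
$$G+\sum_i\chi\Big(\frac{x-\omega_i}{\delta}\Big)(P+F_i-G)$$
equals $P$ on $K(z,\delta)$. It tends to $G$ in the $C^m$ norm as $\delta\to0$, because $P+F_i-G$ has zero jet at $\omega_i$. Thus $\limsup_{\delta\to0}\|P\|_{K(z,\delta)}\le C\|P\|_{\sigma(z)}$. The seminorms $\|P\|_{K(z,\delta)}$ are bounded by $C|P|$, and hence are equicontinuous. So the estimate is uniform on $\{|P|=1\}$, which proves \eqref{model}.

Let $q(r,z)$ be the quadratic form $P\mapsto\|P^{[r]}\|^2_{\sigma(z)}$. It is a point of a finite dimensional space, and it depends semi-algebraically on $(r,z)$ by the remark after Theorem \ref{feff}. Let $(z_a)_{a\in\mathcal A}$ be given by Lemma \ref{curve}. Condition \eqref{model} is semi-algebraic in $(z,\epsilon,\delta)$. We can therefore choose $\delta_a(r)$, semi-algebraically in $(a,r)$, so that it holds with $z=z_a(r)$ and $\epsilon=r^{m+1}$. Define
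$$V_a:=\text{the closure of }\ \{0\}\cup\bigcup_{0<r<1}r\,K(z_a(r),\delta_a(r)).$$
For a semi-algebraic set fibered over a line, closure commutes with taking fibers, except over finitely many points \cite[Chapter 4, \S1]{vdD}. So, for each $a$, we have $V_a(r)=K(z_a(r),\delta_a(r))$ for all small $r$. Since $|P^{[r]}|\le r^{-m}|P|$, Theorem \ref{slicing} and \eqref{model} give
\begin{equation}\label{Va}
I^m(V_a)=\{P\in\cP_0:q(r,z_a(r))(P)\to0\text{ as }r\to0\}.
\end{equation}

Now assume (b), and write $\sigma_j=\sigma(z_j)$. Along every subsequence, the jets $P\in\cP_0$ with $q(r_j,z_j)(P)\to0$ are exactly those in $I$. Evaluation at $P$ is a linear functional on quadratic forms. Hence Lemma \ref{curve} and \eqref{Va} give a parameter $a$ with $I=I^m(V_a)$.
\end{proof}

\begin{corollary}\label{decide}
Fix $m$ and $n$.
\begin{enumerate}[label=(\alph*)]
\item For every tame $E\subset\R^n$ containing the origin, $I^m(E)=I^m(V)$ for a semi-algebraic set $V$ described by at most $C(m,n)$ polynomials of degree at most $C(m,n)$.
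\item For each $L$, the $L$-tuples of jets that are vector space bases of ideals of semi-algebraic sets form a semi-algebraic subset of $\cP_0^m(\R^n)^L$.
\item There is an algorithm that decides whether an ideal, given by a basis with real algebraic coefficients, is $I^m(V)$ for a semi-algebraic $V$, and that produces $V$ if it is.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from a quantifier-free description of the family $(V_a)$. The set $\{(a,P):P\in I^m(V_a)\}$ is semi-algebraic by \eqref{Va}, which gives (b). All the choices in the construction can be made by formulas without real parameters, so (c) follows from Tarski's theorem.
\end{proof}

In \cite{FS1} the same problems are posed for the ideals $I_k^m(E)$ of $m$-jets of $C^k$ functions vanishing on $E$, where $k\ge m$. For finite $k$ these are the truncations of $I^k(E)$. So the corollary holds for them too, with bounds that depend on $k$. Our method leaves the following open.

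\begin{question}
Does Corollary \ref{decide} hold for $I_\infty^m$? Is every tame ideal the ideal of a semi-algebraic set of dimension at most one?
\end{question}

\section{O-minimality is necessary}

We first find a relation that all tame ideals satisfy. We then break it, using nothing but a sequence of numbers.

\begin{lemma}\label{relation}
Let $m\ge4$. A tame ideal in $\cP_0^m(\R^2)$ that contains $y^2$ and $x^{m-1}y$ also contains $x^{m-2}y$.
\end{lemma}

\begin{proof}
Let the ideal be $I^m(V)$, with $V$ tame, and work near the origin. Since it contains $y^2$, we have $y=o(x^2)$ on $V$. A function with jet $x^{m-1}y$ is strictly monotone in $y$ on $\{|y|\le|x|\}$, so each vertical line meets $V$ at most once. Now $x^{m-2}y=o(|x|^m)$ on $V$. Apply Corollary \ref{flat} to the two halves of $V$, and use Observation (v).
\end{proof}

\begin{lemma}\label{wild}
Let $m\ge4$ and $1>t_1>t_2>\dots\to0$. Put $\ell_j:=t_j^m(t_j-t_{j+1})$, $\varphi(u):=\max(0,u(1-u))^{m+1}$, and
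$$h(x):=\sum_jt_j^{2-m}\ell_j^m\,\varphi\Big(\frac{t_j-x}{\ell_j}\Big).$$
If $E$ is the graph of $h$, then $I^m(E)$ is not tame.
\end{lemma}

\begin{proof}
The terms have disjoint supports, and $\ell_j\le t_j^{m+1}$. So $h$ is $C^m$ away from $0$. As $x\to0$ we have $h=O(|x|^m)$ and $h^{(k)}\to0$ for $k<m$, while $x^{m-2}h^{(m)}$ is bounded and does not tend to zero. By Leibniz's rule, $h^2$ and $x^{m-1}h$ are $C^m$ with zero jet at $0$. Hence $y^2$ and $x^{m-1}y$ lie in $I^m(E)$.

Suppose that $x^{m-2}y\in I^m(E)$. Then $x^{m-2}h(x)=G(x,h(x))$ for some $G\in C^m(\R^2)$ with $J_0G=0$. Differentiating $m$ times gives
$$x^{m-2}h^{(m)}(x)=\partial_yG(x,h(x))\,h^{(m)}(x)+o(1)=o(1),$$
a contradiction. Now apply Lemma \ref{relation}.
\end{proof}

The \emph{open core} of an expansion of the real field is the structure generated by its definable open sets, or equivalently by its definable closed sets. Miller and Speissegger \cite{MS} proved that the open core is o-minimal if every definable open subset of $\R$ has finitely many components.

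\begin{theorem}\label{dichotomy}
For an expansion $\mathcal R$ of the real field, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The open core of $\mathcal R$ is o-minimal.
\item For all $m,n$ and every $\mathcal R$-definable $E\subset\R^n$ containing the origin, $I^m(E)$ is the ideal of a semi-algebraic set.
\item The same holds for $m=4$ and $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main}, applied to the closure of $E$, shows that (a) implies (b). Clearly (b) implies (c). If (a) fails, then some definable open subset of $\R$ has infinitely many components. After a semi-algebraic homeomorphism it lies in $(0,1)$. The lengths of its components form a definable set $\{t_1>t_2>\dots\}$, with $t_j\to0$. The set $E$ of Lemma \ref{wild} is then definable, so (c) fails.
\end{proof}

\section{The rings in which tameness is automatic}

We now use slices to find the pairs $(m,n)$ for which every $I^m(E)$ is tame. In the examples, $t_j=10^{-j}$ and $E=\{0\}\cup\bigcup_jE_j$, where $E_j$ is a finite subset of $\{t_j\le|x|\le2t_j\}$. For such a set and $P\in\cP_0$, Lemma \ref{glue} shows the following:
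\begin{equation}\label{lac}
\text{if }P=G_j\text{ on }E_j\text{ and }G_j^{[t_j]}\to0\text{ in }C^m_{\rm loc},\text{ then }P\in I^m(E).
\end{equation}

\subsection{Three-jets in three variables}

\begin{example}\label{ex33}
In $\R\times\CC$, with coordinates $(t,z)$, let $E_j=\{(t_j,i^jt_j^{3/2})\}$. By \eqref{lac} with constant $G_j$, the ideal $I^3(E)$ contains $|z|^2-t^3$ and the real and imaginary parts of $t^2z$. It contains no square of a nonzero real linear form $\ell(z)$, since $\ell^2$ is not $o(t^3)$ on $E$.

Suppose that $I^3(E)=I^3(V)$ with $V$ tame. Then $0$ is not isolated in $V$, and near the origin $t>0$ and $|z|\sim t^{3/2}$ on $V\setminus\{0\}$. A map with jet $t^2z$ is injective in $z$ on $\{|z|\le t\}$ for small $t>0$, so $V$ is a single arc $z(t)$. The bounded definable function $t^{-3/2}z(t)$ has a limit. If $\ell$ vanishes at this limit, then $\ell^2\in I^3(V)$ by Corollary \ref{flat}. This contradiction shows that $I^3(E)$ is not tame.
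\end{example}

\subsection{Two-jets in five variables}
Let $R$ be the ring of real polynomials on $\CC^2=\R^4$, and let $\cQ\subset R$ be the $10$-dimensional space of quadratic forms. Each form is uniquely $\operatorname{Re}p+H$, with $p$ a holomorphic quadratic form and $H$ Hermitian. Let $W$ be the space of forms with $H\in\R|z|^2$. It has dimension $7$ and is invariant under $U(2)$. These seven quadrics define a real form of the Emsalem--Iarrobino non-smoothable algebra of length eight; see \cite[Section 5]{CEVV}. Note that
\begin{equation}\label{span}
W+\ell\cdot\{\text{linear forms}\}=\cQ\quad\text{for every real linear form }\ell\ne0.
\end{equation}
Indeed, we may take $\ell=\operatorname{Re}z_1$. The Hermitian parts of the products then span $|z_1|^2$, $\operatorname{Re}z_1\bar z_2$ and $\operatorname{Im}z_1\bar z_2$.

For an ideal $\cJ\subset R$, let $W(\cJ)\subset\cQ$ be the space of quadratic parts of its elements of degree at most $2$.

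\begin{lemma}\label{algebra}
Suppose that $W\subset W(\cJ)$, that $\cJ$ has two distinct real zeros, and that no polynomial without real zeros is a zero divisor in $R/\cJ$. Then $\dim W(\cJ)\ge9$.
\end{lemma}

\begin{proof}
Every cubic monomial in $z,\bar z$ is divisible by some $z_iz_j$ or $\bar z_i\bar z_j$. So $R/\cJ$ is spanned by the polynomials of degree at most $2$. Polynomials without real zeros are therefore units in $R/\cJ$, and all its residue fields are $\R$.

Let $\cJ'\supset\cJ$ be an ideal. If it contains a nonzero affine function, then $W(\cJ')=\cQ$ by \eqref{span}, and $\dim R/\cJ'\le4$. Otherwise $\dim R/\cJ'=15-\dim W(\cJ')$. Thus, if the lemma fails, $R/\cJ$ has dimension $7$ or $8$. In the second case, factor out a minimal nonzero ideal among those vanishing at the two given zeros. It has dimension one, since the residue fields are real. We obtain an ideal, still called $\cJ$, with two real zeros, with no nonzero affine element, and with $\dim W(\cJ)=8$.

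After a unitary change of variables, $W(\cJ)=W+\R|z_1|^2$. Put $x_1=z_1$, $x_2=\bar z_2$ and $y_i=\bar x_i$. In $(R/\cJ)\otimes\CC$, let $L$ be the space with basis $1,x_1,x_2,y_1,y_2$. It contains all $x_i^2$, $y_i^2$ and $x_iy_j$, while $x_1x_2$ and $y_1y_2$ are independent modulo $L$.

The element $x_i(x_iy_j)=y_j(x_i^2)$ lies in both $L+\CC x_1x_2$ and $L+\CC y_1y_2$, and hence in $L$. So $x_iy_j$ has no component along $x_{3-i}$. Likewise it has none along $y_{3-j}$. Thus $x_iy_j=\beta_{ij}x_i+\alpha_{ij}y_j+c_{ij}$. Comparing $y_2(x_iy_1)$ with $y_1(x_iy_2)$ modulo $L$ shows that $\alpha_{ij}=\alpha_i$ is independent of $j$. Likewise $\beta_{ij}=\beta_j$. Therefore the products $\gamma_{ij}:=(x_i-\alpha_i)(y_j-\beta_j)$ are constants, and the identity $\gamma_{i1}(y_2-\beta_2)=\gamma_{i2}(y_1-\beta_1)$ shows that they are zero. Since $x_iy_i$ is real, $\beta_i=\bar\alpha_i$. So $|x_i-\alpha_i|^2\in\cJ$ for $i=1,2$, and $\cJ$ has at most one real zero. This is a contradiction.
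\end{proof}

\begin{proposition}\label{ex25}
There is a set $E\subset\R\times\CC^2$ with $I^2(E)\cap\cQ=W$. No tame ideal has this property.
\end{proposition}

\begin{proof}
Let $S=\{(\zeta,0),(0,\zeta):\zeta^3=1\}$. On $S$ we have $z_i^2=\bar z_i$, $z_1z_2=0$ and $|z|^2=1$. Take a dense sequence $g_j$ in $U(2)$, and put $E_j=\{t_j\}\times t_j^2g_jS$. On $E_j$, each $Q\in W$ equals $t_j^2\ell_j(z)+t_j^4c_j$, with bounded linear forms $\ell_j$ and bounded constants $c_j$. So $W\subset I^2(E)$ by \eqref{lac}.

Conversely, let $F|_E=0$ and $J_0F=\operatorname{Re}p+H\in\cQ$. Sum $F$ over one triangle in $E_j$ and subtract its sum over the other. This operation kills the affine functions and $\operatorname{Re}p$. Taylor's theorem at $(t_j,0)$ then gives $H(g_je_1)-H(g_je_2)\to0$. By density, $H\in\R|z|^2$.

Now let $V$ be tame, with $W\subset I^2(V)$. Then $|z|=o(|t|)$ on $V$. We show that for each half $V\cap\{\pm t\ge0\}$, the ideal meets $\cQ$ in dimension at least $9$. Observation (v) then gives $\dim(I^2(V)\cap\cQ)\ge8$, as required.

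So assume that $t\ge0$ on $V$, and let $K_j\subset\CC^2$ be its flat slice at $t_j$. These sets shrink to the origin. By Corollary \ref{flat}, a form $Q\in\cQ$ lies in $I^2(V)$ as soon as $\|Q\|_{K_j}\to0$ along a subsequence. This holds for all $Q$ if infinitely many $K_j$ have at most one point. Otherwise choose $a_j,b_j\in K_j$ with $d_j:=|a_j-b_j|=\operatorname{diam}K_j>0$, and put $K_j'=(K_j-a_j)/d_j$.

For $Q$ in a basis of $W$, choose $F$ with $F|_V=0$ and $J_0F=Q$. The function $d_j^{-2}F^{[t_j]}(1,a_j+d_jz)$ vanishes on $K_j'$. In $C^2_{\rm loc}$ it equals $Q+\ell_{Q,j}+o(1)$, with $\ell_{Q,j}$ linear. Pass to a subsequence along which $(b_j-a_j)/d_j$ tends to a unit vector $b$, and along which each $\ell_{Q,j}$ either converges or tends to infinity with a limiting direction. Define the ideal
$$\cJ:=\{f\in R:\|f\|_{K_j'}\to0\}.$$
If $f\in\cJ$ has degree at most $2$ and quadratic part $Q$, then the polynomials $d_j^2f((z-a_j)/d_j)$ tend to $Q$, and their trace norms on $K_j$ tend to zero. So $W(\cJ)\subset I^2(V)$.

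If some $\ell_{Q,j}$ tends to infinity, then its limiting direction lies in $\cJ$, and $\cQ\subset I^2(V)$ by \eqref{span}. Otherwise $W\subset W(\cJ)$. The ideal $\cJ$ vanishes at $0$ and at $b$, and by Observation (i) polynomials without real zeros are not zero divisors modulo $\cJ$. So Lemma \ref{algebra} applies.
\end{proof}

\subsection{Two-jets in at most four variables}
For $S\subset\R^d$, let $U(S)\subset\Sym\R^d$ be the space of finite sums $\sum_{s\in S}\lambda_ss^2$ with $\sum\lambda_s=0$ and $\sum\lambda_ss=0$. Its annihilator $U(S)^\perp$ consists of the quadratic forms that agree on $S$ with an affine function. Call a subspace \emph{exact} if it equals some $U(S)$. One may always take $S$ finite and affinely spanning.

\begin{lemma}\label{exact}
If $d\le3$, then every subspace $U\subset\Sym\R^d$ is a sum of two exact subspaces.
\end{lemma}

\begin{proof}
The zero space and the whole space are exact. So is a hyperplane $Q^\perp$. Indeed, choose the sign of $Q$ so that $S=\{Q=1\}$ is nonempty. A form that is affine on $S=-S$ is constant there, and so is a multiple of $Q$.

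Let $\Pi\subset\R^d$ be a linear hyperplane, let $S_0\subset\Pi$ be finite and span it affinely, and put $U_0=U(S_0)$. For $B\in\Sym\Pi$, $w\notin\Pi$ and $\kappa\ne0$, we claim:
\begin{equation}\label{move}
\text{if }U(S_0\cup\{o\})=U_0+\R B\text{ for some }o\in\Pi,\text{ then }U_0+\R(B+\kappa w^2)\text{ is exact.}
\end{equation}
Write $o=\sum_{S_0}\mu_ss$ with $\sum\mu_s=1$. Then $o^2-\sum\mu_ss^2\equiv cB$ modulo $U_0$, for some $c\ne0$. Adjoin to $S_0$ the points $o+aw$ and $o+bw$, where $a\ne b$ and $ab=-c\kappa$. This adds one affine relation, and its value is $c(B+\kappa w^2)$ modulo $U_0$. This proves \eqref{move}.

It follows by induction on $d$ that every line is exact. Write its generator as $B+\kappa w^2$, realize $\R B$ by a set that spans $\Pi$, and take for $S_0$ an affine basis in that set. Only the cases $d=3$ and $\dim U\in\{3,4\}$ remain.

In these cases there is a plane $\Pi$ such that $U_0:=U\cap\Sym\Pi$ has codimension at most $2$ in $U$. If $\dim U=3$, this holds because the determinant is odd, and so vanishes at a nonzero element of $U$. If $\dim U=4$, the middle eigenvalue is odd and continuous on $U^\perp$. So some nonzero form in $U^\perp$ is a product of real linear forms, and we take a plane on which it vanishes.

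By the case $d=2$ we have $U_0=U(S_0)$, with $S_0$ as above. If the codimension is at most $1$, we are done. Otherwise $U_0\ne0$, and it suffices to show that $U_0+\R A$ is exact for a dense set of $A\in U$. Fix $e\notin\Pi$. There are two cases.

Suppose first that $U\not\subset e\Pi+\Sym\Pi$. Then a generic $A\in U$ has the form $B+\kappa w^2$, and we check the hypothesis of \eqref{move}. If $B\in U_0$, take $o\in S_0$. If $B\notin U_0$ and $\dim U_0=2$, take $o$ off the unique conic through $S_0$. If $B\notin U_0$ and $\dim U_0=1$, the conics through $S_0$ have a basis $f,g$ in which the quadratic part of $f$ annihilates $B$. The real zero set of $f$ spans $\Pi$, so it is a smooth conic or a pair of distinct lines. It therefore contains a point $o$ with $g(o)\ne0$, and this point works.

Suppose next that $U\subset e\Pi+\Sym\Pi$. Write $A=ew+B$. The map $A\mapsto w$ is onto $\Pi$, so for generic $A$ we have $w\ne0$ and $U_0\not\subset w\Pi$. Hence $U_0+w\Pi=\Sym\Pi$. Adjoin to $S_0$ the two points $(e'\pm w)/2$, where $e'\in e+\Pi$. This adds one affine relation, with value $e'w-B_w$, where $B_w\in\Sym\Pi$ is independent of $e'$. A suitable $e'$ makes this equal to $A$ modulo $U_0$.
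\end{proof}

\begin{proposition}\label{pos24}
If $n\le4$, then $I^2(E)$ is tame for every $E\subset\R^n$ containing the origin.
\end{proposition}

\begin{proof}
Suppose that some jet in $I^2(E)$ has a nonzero linear part. Then near the origin $E=\phi(E')$, where $E'\subset\R^{n-1}$ and $\phi$ is a $C^2$ embedding. By Observation (iii) and induction on $n$, we may replace $E'$ by a semi-algebraic set and $\phi$ by its Taylor polynomial.

So we may assume that $W:=I^2(E)$ consists of quadratic forms. Then $0$ is not isolated in $E$, and the set $Z$ of nonzero common zeros of $W$ is nonempty. For $v\in Z$, let $d_vQ$ denote the differential of $Q$ at $v$, and put
$$W_v:=W+\operatorname{span}\{\lambda\cdot d_vQ:Q\in W,\ \lambda\text{ linear},\ \lambda(v)=0\}.$$

We claim that $W=\bigcap_{v\in Z}W_v$. The functions $f\in C^2(\R^n\setminus\{0\})$ with $\|f\|_{\Ann\cap\rho^{-1}E}\to0$ form a closed ideal $\cJ$ that contains $W$. By Whitney's spectral theorem \cite{W2}, a function belongs to $\cJ$ if its $2$-jet at each point is the jet of an element of $\cJ$. At points outside $Z$ this is no condition. At $v\in Z$ it holds for all elements of $W_v$, because $J_v(\lambda Q)=\lambda\cdot d_vQ$. So $\bigcap W_v\subset\cJ$, and Lemma \ref{glue} proves the claim.

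Finitely many pairwise non-proportional vectors $v$ suffice in this intersection. By Observation (v), it remains to realize each $W_v$ by a semi-algebraic set tangent to the line $\R v$. Choose linear coordinates $(t,u,w)$, with $u\in\R^d$ and $d\le3$, so that $v=(1,0,0)$ and the forms $d_vQ$ are exactly the linear forms in $w$. For a suitable homogeneous quadratic map $q$ and a subspace $U\subset\Sym\R^d$, the space $W_v$ consists of the forms
\begin{equation}\label{forms}
\mu(tw-q(u))+Q_1(u)+Q_2(u,w),\qquad\mu\text{ linear},\quad Q_1\in U^\perp,\quad Q_2(u,0)=0.
\end{equation}
Fix rational numbers $1<a_1<\dots<a_{n-1}<2$, and let $c(t)=(t^{a_1},\dots,t^{a_{n-1}})$. For a finite affinely spanning $S\subset\R^d$ and a small $t_0>0$, put
$$V(S):=\{(t,\,c(t)+(t^2s,t^3q(s))):s\in S,\ 0\le t\le t_0\}.$$
We show that $I^2(V(S))$ is given by \eqref{forms}, with $U(S)$ in place of $U$.

A jet $P\in I^2(V(S))$ is $o(t^2)$ on these arcs, so it has no linear terms and no term $t^2$. Every jet without such terms can be written as
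$$P=t\ell(u)+\mu(tw-q(u))+Q_1(u)+Q_2(u,w),\qquad Q_2(u,0)=0.$$
Up to the translation by $c(t)/t\to0$, the flat slice $K_t$ is the image of $tS$ under $u\mapsto(u,q(u))$. By Corollary \ref{flat} and Observations (i) and (iii), $P\in I^2(V(S))$ if and only if $\|h\|_{tS}\to0$, where
$$h(u):=P(1,u,q(u))=\ell(u)+Q_1(u)+O(|u|^3).$$
If $h=G_t$ on $tS$ and $\|G_t\|_{C^2}\to0$, then $t\ell(s)+t^2Q_1(s)=G_t(0)+t\nabla G_t(0)\cdot s+o(t^2)$ on $S$. This forces $\ell=0$ and $Q_1\in U(S)^\perp$. Conversely, under these conditions $h(u)=t^2L(u/t)+O(t^3)$ on $tS$, with $L$ affine. Both terms have trace norm $O(t)$.

Finally, write $U=U(S_+)+U(S_-)$ by Lemma \ref{exact}. By Observation (v), the set $V(S_+)\cup(-V(S_-))$ has the ideal $W_v$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{range}
Every ideal $I^m(E)$ in $\cP_0^m(\R^n)$ is the ideal of a semi-algebraic set if and only if $m=1$, $n=1$, $m+n\le5$ or $(m,n)=(2,4)$.
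\end{theorem}

\begin{proof}
The positive cases are \cite[Theorem 1.1]{FS2}, and Proposition \ref{pos24} combined with Theorem \ref{main}. Lemma \ref{wild}, Example \ref{ex33} and Proposition \ref{ex25} give non-tame ideals for $(m,2)$ with $m\ge4$, for $(3,3)$ and for $(2,5)$.

It remains to add variables. Suppose that $I^m(E\times\{0\})=I^m(V)$, with $V\subset\R^{n+1}$ tame. This ideal contains $x_{n+1}$. So near the origin, $V$ lies in the graph of a $C^m$ function with zero jet. By Observation (iii), the projection of this part of $V$ to $\R^n$ has the ideal $I^m(E)$. Hence $I^m(E)$ is tame.
\end{proof}

\end{document}
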